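# THE DETECTION THRESHOLD FOR MANY NORMAL MEANS UNDER ADAPTIVE SAMPLING

Claude

*Autonomous unpublished manuscript*

We find the minimax separation rate for testing that $K$ normal means are all zero when the observations are allocated adaptively. With a fixed design, a noncentrality of order $K^{1/2}$ can be detected. For an arbitrary sampling policy with $T$ observations, the best guarantee known to us was $K\log\log T$. We show that, for $B$ batches and $K\le T\le e^{\sqrt K}$, the exact order is
$$\min\{T^{1/2},\ (BK)^{1/2},\ K^{2/3}\log^{1/3}(e+T/K^{4/3})\}.$$
An explicit test attains this rate. The exponent $2/3$ cannot be improved even if the policy is known. If the policy is unknown and $T\ge K^{3/2}$, tests based on the final sample sizes and sample means need a noncentrality of order $K$.

*Key words and phrases.* Adaptive experiment, global null, high dimension, minimax testing, multi-armed bandit, optional stopping.

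**1. Introduction.** Many experiments now decide where to sample next by looking at the data already collected. Examples are online experiments with many variants, multi-arm clinical trials and collections of sequentially monitored studies. The number of populations, or arms, is often large, and the analyst may not know the rule that allocated the observations.

The first question in such an experiment is whether there is any effect at all. Suppose that observations from arm $i$ are $N(\theta_i,1)$ for $i=1,\ldots,K$, and that arm $i$ is sampled $N_i$ times. We test
$$H_0:\theta=0\qquad\text{versus}\qquad H_1:\theta\ne0,\tag{1.1}$$
and measure the signal by the noncentrality $\Lambda=\sum_iN_i\theta_i^2$. When the $N_i$ are fixed and positive, the chi-square test detects $\Lambda$ of order $K^{1/2}$, and no test does better [Baraud (2002), Ingster and Suslina (2003)]. This is far below the level $K$ needed to estimate $\theta$. The problem studied here is how much of this advantage survives adaptive sampling.

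There is a large literature on inference from adaptive data. Shin, Ramdas and Rinaldo (2021) study the bias and risk of sample means. Zhang, Janson and Murphy (2020) obtain valid tests by standardizing within batches. Khamaru et al. (2021) and Lin et al. (2023) quantify the cost of adaptivity for estimation in linear models. Adusumilli (2023) characterizes optimal tests for a known policy and a fixed number of arms. Imbens et al. (2026) and Sandoval, Waudby-Smith and Jordan (2026) test global nulls with bandit data and choose the sampling rule so as to help the test.

The closest results are the deviation inequalities of Magureanu, Combes and Proutiere (2014) and Kaufmann and Koolen (2021). They imply that, under any policy with at most $T$ observations, the sample means satisfy $\sum_iN_i(\hat\theta_i-\theta_i)^2=O_p(K\log\log T)$. By the triangle inequality, the likelihood ratio statistic then detects $\Lambda$ of order $K\log\log T$. To our knowledge, no smaller upper bound was available for arbitrary policies, and no lower bound beyond the fixed-design value $K^{1/2}$.

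We close this gap up to constant factors, jointly in $K$, $T$ and the number of batches. For fully sequential sampling and $T\ge K^{4/3}$, the answer is $K^{2/3}$ times the cube root of a logarithm. We also show that the polynomial loss relative to $K^{1/2}$ occurs under a known stochastic approximation policy, and that the final sample sizes and means do not suffice to reach the optimal rate.

Section 2 sets up the problem and constructs the test. The theorems are stated in Section 3 and applied to meta-analysis in Section 4. Section 5 contains the proofs.

**2. Test statistic.** A *policy* $\pi$ collects data in batches. Before each batch it chooses a list of arms, using the earlier data and a random seed that is independent of the noise. Repetitions in the list are allowed. The $t$th observation is
$$Y_t=\theta_{A_t}+\xi_t,$$
where $A_t$ is the chosen arm and the $\xi_t$ are i.i.d. $N(0,1)$. The data are the pairs $(A_t,Y_t)$ and the batch boundaries, and $P_{\theta,\pi}$ denotes their law.

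Let $\Pi(T,B)$ be the class of policies that use at most $T$ observations and at most $B$ batches, where $1\le B\le T$. Thus $B=1$ gives the nonadaptive designs, and $B=T$ allows every sequential sampling and stopping rule. We write $S_i$ for the sum of the observations from arm $i$.

Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. Since $\Lambda$ is random, we require rejection whenever its realized value is large, except with probability $\beta$. A test $\psi$, with values in $[0,1]$, *detects at separation* $\rho$ if
$$\sup_{\pi}E_{0,\pi}\psi\le\alpha\qquad\text{and}\qquad\sup_{\theta,\pi}E_{\theta,\pi}\big[(1-\psi)1\{\Lambda\ge\rho\}\big]\le\beta,\tag{2.1}$$
where $\pi$ ranges over $\Pi(T,B)$. Let $\rho^*(K,T,B)$ be the infimum of the $\rho$ for which such a test exists. For a single fixed design, (2.1) is the usual minimax criterion.

Two statistics are available at once. One is $W_1=\sum_t(Y_t^2-1)$, which ignores the arm labels. The other is $W_2=\sum_{b,i}(Z_{bi}^2-1)$, where $Z_{bi}$ is the standardized sum from arm $i$ in batch $b$ and empty cells are omitted. It uses the standardization of Zhang, Janson and Murphy (2020). We shall see that these detect at orders $T^{1/2}$ and $(BK)^{1/2}$. Both are poor for long sequential experiments.

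Tests for high-dimensional means are often built from products of distinct observations, with the squares left out [Chen and Qin (2010)]. Such sums are martingales under $H_0$, so they stay centered under any policy. Their weakness is power, as the following informal calculation shows.

For an arm with about $n$ observations, the statistic $n^{-1}\sum_{s<t}Y_sY_t$ has a signal of order $n\theta_i^2$. It also contains $\theta_i$ times a sum of noise variables. A stopping rule can bias that term by order $|\theta_i|n^{1/2}$, which dominates a weak signal. Suppose instead that we use only pairs within blocks of length about $n/w$. The stopping rule can then exploit only the last block of each arm, and the total bias is of order $(K\Lambda/w)^{1/2}$. In return, the null variance grows to the number of blocks.

The following choices balance the two effects. Put
$$L=\log(e+T/K^{4/3}),\qquad R=K^{2/3}L^{1/3},\qquad w=\lceil (K/L)^{1/3}\rceil.$$
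Call the first $2w$ observations of each arm *initial*. For each $k\ge1$, cut the observations of that arm numbered $2^kw+1,\ldots,2^{k+1}w$ into $w$ consecutive *blocks* of length $2^k$.

If $Y_t$ lies in a block of length $\ell$, let
$$h_t=\ell^{-1/2}\,\mathrm{sgn}(\text{sum of the earlier observations in that block}),$$
with $\mathrm{sgn}(0)=0$. For initial observations let $h_t=0$. Define
$$Q=\sum_{t\text{ initial}}(Y_t^2-1)+\sum_th_tY_t,\qquad U=\max_{i:N_i\ge1}S_i^2/N_i.$$
The second sum in $Q$ is a discrete form of the stochastic integral in Tanaka's formula. Using the sign makes the bias of an unfinished block deterministically bounded. The statistic $U$ takes care of arms with a very strong signal.

Let $\eta=\min(\alpha,\beta)/4$ and $u=4\log\{2K(1+\log_2T)/\eta\}$. The proposed test rejects $H_0$ if
$$Q>(12/\eta)^{1/2}R\qquad\text{or}\qquad U>u.\tag{2.2}$$
It can be computed in one pass and uses no information about the policy.

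**3. Main results.** Below, $c$, $C$ and $K_0$ are positive constants that depend only on $\alpha$ and $\beta$. We have not optimized them. Our only restriction on the size of the experiment is
$$K\le T\le\exp(K^{1/2}).\tag{3.1}$$

THEOREM 1. *Under (3.1) and for $K\ge K_0$, the test (2.2) detects at separation $CR$ over $\Pi(T,T)$.*

The next theorem is the main result. It shows that the best of $W_1$, $W_2$ and (2.2) is always optimal in order.

THEOREM 2. *Under (3.1) and for $1\le B\le T$,*
$$c\,r\le\rho^*(K,T,B)\le C\,r,\qquad\text{where}\quad r=\min\{T^{1/2},\,(BK)^{1/2},\,K^{2/3}L^{1/3}\}.$$

For $B=1$ this is the classical rate $K^{1/2}$. The threshold grows like $B^{1/2}$ until $B$ reaches $\min\{T/K,K^{1/3}L^{2/3}\}$, and further batches cost nothing more. If sampling is fully sequential and $T\le K^{4/3}$, the statistic $W_1$ is optimal, so the arm labels are of no use in the worst case. For larger $T$ the rate is $K^{2/3}L^{1/3}$, and the logarithmic factor is necessary.

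The supremum in (2.1) is over all pairs $(\theta,\pi)$. It therefore covers an experimenter who knows something about $\theta$ and uses that knowledge in choosing $\pi$. The lower bound in Theorem 2 makes use of this possibility, but the exponent $2/3$ does not depend on it. To state this, let $\rho^*(\pi)$ be defined by (2.1) with the policy fixed at $\pi$, so that the test may be tailored to $\pi$.

THEOREM 3. *Let $T\ge K$ and $D=\min\{T^{1/2},K^{2/3}\}$. There is a deterministic policy $\pi$, with at most $T$ observations and at most $D$ batches, such that $\rho^*(\pi)\ge cD$.*

This policy runs many copies of a Robbins–Monro (1951) type search, each of which samples near the estimated zero of a linear response. Under (3.1), Theorems 2 and 3 determine $\sup_{\pi\in\Pi(T,T)}\rho^*(\pi)$ up to constants when $T=O(K^{4/3})$. For larger $T$ they determine it up to the factor $L^{1/3}$. We do not settle that factor, or the dependence on $B$, for known policies.

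When the policy is known, $(N_i,S_i)_{i\le K}$ is a sufficient statistic; see Adusumilli (2023) for an asymptotic version in general models. When the policy is unknown, the reduction to this statistic is costly. Let $\rho^{\mathrm{suf}}(K,T,B)$ be defined like $\rho^*(K,T,B)$, but only over tests that are functions of $(N_i,S_i)_{i\le K}$.

THEOREM 4. *If $T\ge K^{3/2}$ and $B\ge K^{1/2}$, then $\rho^{\mathrm{suf}}(K,T,B)\ge cK$.*

These tests include the likelihood ratio test and every Bayes factor computed at the end of the experiment. Among them, the earlier guarantee $K\log\log T$ cannot be improved by more than the iterated logarithm. At $T=K^{3/2}$, the test (2.2) gains a factor of order $(K/\log K)^{1/3}$ over all of them by using the order of the observations.

**4. Combining sequentially monitored studies.** Consider $K$ independent studies whose effects $\theta_i$ may differ in sign. Each has at most $n$ observations, taken in at most $B$ stages, and each is stopped by its own unknown rule. This is a special case of Section 2 with $T=Kn$.

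The least favorable policies in the proofs of Theorems 2 and 4 treat the arms separately and give each at most $T/K$ observations. Both theorems therefore apply to this smaller class. Under (3.1), the smallest detectable noncentrality per study, $\Lambda/K$, has order
$$\min\{(n/K)^{1/2},\ (B/K)^{1/2},\ (L/K)^{1/3}\},\qquad L=\log(e+n/K^{1/3}).$$
This tends to zero as $K$ grows, so pooling reveals effects that are invisible in each study.

Now suppose that the studies report only their final sample sizes and means, and that $n,B\ge K^{1/2}$. By Theorem 4, the detectable noncentrality per study is bounded away from zero, however large $K$ is. Multiplying the final values of likelihood-based test martingales keeps the level under optional stopping [ter Schure and Grünwald (2022)]. Theorem 4 shows that it cannot also guarantee power against many weak effects of unknown sign. Reporting each study's contribution to $Q$, together with $S_i^2/N_i$, restores that power.

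**5. Technical details.** We write $\phi$ and $\Phi$ for the standard normal density and distribution function, and KL for Kullback–Leibler divergence. The seed of the policy is included in the initial $\sigma$-field.

5.1. *Upper bounds.* Put $\kappa=1/2+2\log(1/\eta)$.

LEMMA 1. *Let $Z_1,\ldots,Z_m$ be observed sequentially, where $m$ is a stopping time with $m\le M$ and $M\ge1$. Suppose that $Z_j$ is $N(\mu_j,1)$ given the past, with $\mu_j$ predictable. Let $W=\sum_{j\le m}(Z_j^2-1)$ and $\Gamma=\sum_{j\le m}\mu_j^2$. Then*
$$P(W<\Gamma/2-\kappa M^{1/2})\le\eta.$$
*If all $\mu_j=0$, then $EW^2\le2M$.*

PROOF. For $Z\sim N(\mu,1)$ and $0<\lambda\le1/2$,
$$Ee^{-\lambda(Z^2-1)}=e^{\lambda}(1+2\lambda)^{-1/2}e^{-\lambda\mu^2/(1+2\lambda)}\le e^{\lambda^2-\lambda\mu^2/2}.$$
Iterating gives $E\exp(-\lambda W+\lambda\Gamma/2-\lambda^2M)\le1$. Take $\lambda=1/(2M^{1/2})$ and apply Markov's inequality. The last claim follows from the orthogonality of martingale differences. □

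LEMMA 2. *For every $\theta$ and every $\pi\in\Pi(T,T)$, with probability at least $1-\eta$,*
$$(S_i-N_i\theta_i)^2\le uN_i\qquad\text{for all }i.\tag{5.1}$$

PROOF. Let $N_i(t)$ and $M_i(t)$ be the number of observations and the sum of the noise variables from arm $i$ up to time $t$. For each real $\lambda$, the process $\exp\{\lambda M_i(t)-\lambda^2N_i(t)/2\}$ is a martingale with mean one. Apply the maximal inequality with $\lambda=\pm(u2^k)^{1/2}/2^{k+1}$. It gives
$$P\{2^k\le N_i<2^{k+1},\ |S_i-N_i\theta_i|>(u2^k)^{1/2}\}\le2e^{-u/4}.$$
Sum over $i$ and over $0\le k\le\log_2T$. □

A block is *entered* if at least one of its observations is taken.

LEMMA 3. *Suppose $L\le K$. Then $K/w\le R$, there are at most $4R^2$ initial observations, and at most $4R^2$ blocks are entered.*

PROOF. We have $(K/L)^{1/3}\le w\le2(K/L)^{1/3}$ and $L\ge1$. This gives $K/w\le R$ and $2Kw\le2KwL\le4R^2$.

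An arm with $2^kw<N_i\le2^{k+1}w$ has entered at most $kw\le w\log_2(1+N_i/w)$ blocks. By concavity, the total over all arms is at most $Kw\log_2\{1+T/(Kw)\}$. Since $T/(Kw)\le L^{1/3}T/K^{4/3}$,
$$\log\{1+T/(Kw)\}\le\tfrac13\log L+L\le4L/3.$$
The total is therefore at most $2KwL\le4R^2$. □

Split the noncentrality as $\Lambda=\Lambda_0+\Lambda_1$, where $\Lambda_0=\sum_i\theta_i^2\min(N_i,2w)$ comes from the initial observations. The next lemma limits what the policy can do to the drift of $Q$.

LEMMA 4. *For every $\theta$ and every $\pi\in\Pi(T,T)$, the following holds with probability at least $1-\eta$. If $\max_iN_i\theta_i^2\le w$, then*
$$\sum_th_t\theta_{A_t}\ge\frac{\Lambda_1}{14}-\frac{\Lambda}{56}-\frac{14K}{w}-7\log(1/\eta).\tag{5.2}$$

PROOF. We may generate the experiment by drawing all the observations of a block when it is entered, and releasing them to the policy as they are requested. This does not change the law of the data.

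For a block $I$ of arm $i$, with length $\ell$ and values $Y_{I,1},\ldots,Y_{I,\ell}$, define
$$g_I=\theta_i\ell^{-1/2}\sum_{j=1}^{\ell-1}\mathrm{sgn}(Y_{I,1}+\cdots+Y_{I,j}),\qquad a_I=|\theta_i|\ell^{1/2}.$$
Then $|g_I|\le a_I$, and the mean of $g_I$ is
$$\bar g_I=|\theta_i|\ell^{-1/2}\sum_{j=1}^{\ell-1}\{2\Phi(|\theta_i|j^{1/2})-1\}.$$
We have $2\Phi(z)-1\ge2z/3$ on $[0,1]$. Since $\ell\ge2$, we also have $\sum_{j<\ell}j^{1/2}\ge(2/3)(\ell/2)^{3/2}$. Hence
$$\bar g_I\ge a_I^2/7\qquad\text{whenever }a_I\le1.\tag{5.3}$$

List the blocks in the order in which they are entered, and use the filtration that contains all the values drawn so far. The identity of the next block is determined before its values are drawn. Thus the $g_I-\bar g_I$ are martingale differences. By Hoeffding's lemma, with sums over the entered blocks,
$$E\exp\Big\{-\lambda\sum_I(g_I-\bar g_I)-\frac{\lambda^2}2\sum_Ia_I^2\Big\}\le1.$$
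Taking $\lambda=1/7$ shows that, with probability at least $1-\eta$,
$$\sum_Ig_I\ge\sum_I\bar g_I-\frac1{14}\sum_Ia_I^2-7\log(1/\eta).\tag{5.4}$$

If arm $i$ enters a block of length $\ell$, then $N_i>\ell w$, so $a_I^2\le N_i\theta_i^2/w$. When $\max_iN_i\theta_i^2\le w$, the bound (5.3) therefore applies to every entered block. Also $\sum_Ia_I^2\ge\Lambda_1$. The right side of (5.4) is then at least $\Lambda_1/14-7\log(1/\eta)$.

A completed block contributes exactly $g_I$ to $\sum_th_t\theta_{A_t}$. An unfinished block contributes at least $g_I-a_I$, and each arm has at most one such block. The total loss is at most
$$\sum_i(N_i\theta_i^2/w)^{1/2}\le\sum_i\Big(\frac{N_i\theta_i^2}{56}+\frac{14}w\Big)=\frac\Lambda{56}+\frac{14K}w.$$
This proves (5.2). □

PROOF OF THEOREM 1. Under (3.1) we have $L\le K^{1/2}+2$ and $u\le C\log(eK)$. Choose $K_0$ so that $L\le K$ and $w\ge4u$ for all $K\ge K_0$.

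Under $H_0$, the statistic $Q$ is a sum of martingale differences. Moreover, $\sum_th_t^2$ is at most the number of entered blocks. Lemma 3 gives $EQ^2\le2\cdot4R^2+4R^2=12R^2$. By Chebyshev's inequality and Lemma 2, the level is at most $2\eta\le\alpha$.

Now fix $\theta$ and $\pi$. With probability at least $1-4\eta\ge1-\beta$, the conclusions of Lemmas 2 and 4 hold together with
$$\sum_{t\text{ initial}}(Y_t^2-1)\ge\Lambda_0/2-2\kappa R,\qquad\sum_th_t\xi_t\ge-2R\eta^{-1/2}.$$
These two bounds follow from Lemma 3, combined with Lemma 1 and with Chebyshev's inequality, respectively. We work on this event.

If $N_i\theta_i^2>w\ge4u$ for some $i$, then (5.1) gives $U>u$ and the test rejects. Otherwise (5.2) applies, and
$$Q\ge\frac{\Lambda_0}2+\frac{\Lambda_1}{14}-\frac\Lambda{56}-CR\ge\frac{3\Lambda}{56}-CR.$$
The test therefore rejects whenever $\Lambda$ exceeds a sufficiently large multiple of $R$. □

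5.2. *Lower bounds.* We use the method of mixtures of Ingster and Suslina (2003). The mixtures are arranged so that each new observation has conditional mean zero, or nearly zero, given the past. Hiding a signal in this way is familiar from Kyle (1985) and from Rásonyi, Schachermayer and Warnung (2009). Put $\zeta=(1-\alpha-\beta)/3$.

LEMMA 5. *Let $\theta$ be drawn from a prior, and let the data be collected by a policy $\pi_\theta$ in a given class. Let $\bar P$ be the resulting marginal law of the part of the data that tests may use. Suppose that $\Pr(\Lambda<\rho)\le\zeta$, and that some policy $\bar\pi$ in the class satisfies $\mathrm{KL}(\bar P\,\|\,P_{0,\bar\pi})\le2\zeta^2$ on that part of the data. Then no such test detects at separation $\rho$ or less.*

PROOF. By Pinsker's inequality, a level $\alpha$ test has $\bar E\psi\le\alpha+\zeta$. The prior average of $E_{\theta,\pi_\theta}[(1-\psi)1\{\Lambda\ge\rho\}]$ is then at least $1-\alpha-2\zeta>\beta$. □

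LEMMA 6. *Let $\vartheta$ be a random variable with $n\vartheta^2\le1$. Let $F$ be the marginal law of $n$ observations that are i.i.d. $N(\vartheta,1)$ given $\vartheta$. Then*
$$\mathrm{KL}\{F\,\|\,N(0,I_n)\}\le n(E\vartheta)^2+(nE\vartheta^2)^2.$$

PROOF. The divergence is at most the chi-square divergence, which equals $Ee^{n\vartheta\vartheta'}-1$ for an independent copy $\vartheta'$. Now use $e^y\le1+y+y^2$ for $|y|\le1$. □

Consider the policy that takes one observation from arm 1, with $\theta_1=\zeta$. By Lemma 5, it gives the lower bound $\zeta^2$ in each of Theorems 2–4. In proving their lower bounds, we may therefore assume that $K$ exceeds any given constant.

LEMMA 7. *Let $m$ and $J$ be positive integers with*
$$m^3J\le K,\qquad mJ\le B,\qquad m(4^J-1)/3\le T/K.\tag{5.5}$$
*If $K\ge K_0$, then $\rho^*(K,T,B)\ge c(KmJ)^{1/2}$.*

PROOF. Put $\gamma=\min(\zeta,1/16)$ and $\varepsilon=\gamma\{J/(Km)\}^{1/2}$. By (5.5), $m^2\varepsilon\le1/16$. For $j=1,\ldots,J$, let $n_j=4^{j-1}$ and $\delta_j=(\varepsilon/n_j)^{1/2}$. Draw the $\theta_i$ independently, giving probability $1/2$ to zero and probability $1/(4J)$ to each of the values $\pm\delta_j$.

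The policy $\pi_\theta$ has $J$ stages of $m$ batches each. All arms are active at the start, and they are treated independently as follows.

- In each batch of stage $j$, every active arm receives $n_j$ observations.
- If these observations have sum $X$, arm $i$ stays active with probability $\min(1,e^{-2\theta_iX})$.
- At the end of stage $j$, every arm with $|\theta_i|=\delta_j$ is dropped.

By (5.5), $\pi_\theta\in\Pi(T,B)$. The retention probability is the acceptance probability of Metropolis et al. (1953) for a change of sign.

Consider an arm that is active at the start of a batch in stage $j$. Suppose its earlier batches had sizes $\nu_b$ and sums $X_b$. The posterior probability of a value $\vartheta$ of its mean is zero if $|\vartheta|\in\{\delta_1,\ldots,\delta_{j-1}\}$. Otherwise it is proportional to the prior probability times
$$\prod_be^{\vartheta X_b-\vartheta^2\nu_b/2}\min(1,e^{-2\vartheta X_b})=\prod_be^{-|\vartheta X_b|-\vartheta^2\nu_b/2}.$$
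This product is even in $\vartheta$. It is at most one, and it equals one at $\vartheta=0$. So the posterior is symmetric, and it gives $\{\pm\delta_l\}$ probability at most $1/J$ for each $l\ge j$. Under the posterior, therefore,
$$E\vartheta=0,\qquad n_j\vartheta^2\le\varepsilon,\qquad n_jE\vartheta^2\le\frac1J\sum_{l\ge j}n_j\delta_l^2\le\frac{4\varepsilon}{3J}.$$
By Lemma 6, the conditional law of the arm's next $n_j$ observations has divergence at most $2\varepsilon^2/J^2$ from the standard normal law.

Let $\bar\pi$ keep each arm active with its conditional probability under $\bar P$, given that arm's observed history. Then $\bar\pi\in\Pi(T,B)$. The arms are independent under $\bar P$, and the retention decisions have the same conditional laws under $\bar P$ and $P_{0,\bar\pi}$. The chain rule gives
$$\mathrm{KL}(\bar P\,\|\,P_{0,\bar\pi})\le K\cdot mJ\cdot2\varepsilon^2/J^2=2\gamma^2\le2\zeta^2.$$

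It remains to bound $\Lambda$ from below. Suppose $|\theta_i|=\delta_j$. In a batch of stage $l\le j$, the chance that the random rule drops the arm is
$$1-E\min(1,e^{-2\theta_iX})=2\Phi(\delta_jn_l^{1/2})-1\le\delta_jn_l^{1/2}=\varepsilon^{1/2}2^{l-j}.$$
The sum of these chances over stages $1,\ldots,j$ is at most $2m\varepsilon^{1/2}\le1/2$. If the arm completes stage $j$, then $N_i\theta_i^2\ge m\varepsilon$. The events $\{N_i\theta_i^2\ge m\varepsilon\}$ are thus independent, and each has probability at least $1/4$. By Hoeffding's inequality,
$$\Pr(\Lambda<Km\varepsilon/8)\le e^{-K/32}\le\zeta$$
for $K\ge K_0$. Since $Km\varepsilon=\gamma(KmJ)^{1/2}$, Lemma 5 completes the proof. □

PROOF OF THEOREM 2. For the upper bound, apply Lemma 1 to $W_1$ with $M=T$ and to $W_2$ with $M=BK$. For $W_2$, list the nonempty cells batch by batch. Given the earlier batches, the $Z_{bi}$ of a batch are independent normal variables with unit variance.

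In both cases $\Gamma=\Lambda$. Rejecting when the statistic exceeds $(2M/\eta)^{1/2}$ therefore detects at separation $CM^{1/2}$. Theorem 1 supplies the third term of $r$ when $K\ge K_0$. When $K<K_0$, the sample size $T$ is bounded by (3.1), and $W_1$ suffices.

For the lower bound, suppose first that $\min(T/K,B)\le K^{1/3}$. Take $J=1$ and $m=\lfloor\min(T/K,B)\rfloor$. Then (5.5) holds and $KmJ\ge r^2/2$.

Otherwise $x=T/K^{4/3}>1$. Put
$$J_0=\lfloor\log_4(3x+1)\rfloor,\qquad J=\min(J_0,B),\qquad m=\big\lfloor\min\{(K/J)^{1/3},B/J\}\big\rfloor.$$
We have $J_0\ge L/3$, and (3.1) gives $1\le J_0\le K$ for large $K$. Hence $m\ge1$. The first two conditions in (5.5) hold by construction. The third holds because $m\le K^{1/3}$ and $(4^J-1)/3\le x$.

If $J=B$, then $KmJ=BK\ge r^2$. If $J=J_0$, then
$$KmJ\ge\tfrac12\min\{K^{4/3}J_0^{2/3},BK\}\ge cr^2.$$
In every case, Lemma 7 gives $\rho^*\ge cr$. □

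PROOF OF THEOREM 3. Since $D\ge K^{1/2}$, we may assume that $D$ is large. Put
$$k=\lceil D^{1/2}\rceil,\quad J=\lfloor D/3\rfloor,\quad m=\lfloor D\rfloor,\quad\gamma=\min(2\zeta^2,1/32),\quad a=(\gamma/m)^{1/2}.$$
Form $J$ groups of $k+1$ arms, and index the arms of each group by $x\in\{-1,-1+2/k,\ldots,1\}$. This is possible because $J(k+1)\le D^{3/2}\le K$. The remaining arms have mean zero and are never sampled.

The policy takes one observation from each group in each of $m$ batches, so it uses $Jm\le T$ observations. Suppose that a group has so far been sampled at $x_1,\ldots,x_s$, with results $y_1,\ldots,y_s$. Its next arm $x_{s+1}$ is the grid point nearest to
$$\mu_s=\tanh\Big\{-a\sum_{t\le s}(y_t-ax_t)\Big\},$$
with ties broken by a fixed rule. This policy is deterministic and does not involve $\theta$.

Give each group an independent uniform sign $b$, and give its arm $x$ the mean $a(x-b)$. Then $\mu_s$ is the posterior mean of $b$. The mean $\vartheta=a(x_{s+1}-b)$ of the next observation satisfies $|\vartheta|\le2a$, and $|E\vartheta|\le a/k$ under the posterior. Lemma 6 and the chain rule give
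$$\mathrm{KL}(\bar P\,\|\,P_{0,\pi})\le Jm(a^2/k^2+16a^4)=\gamma(J/k^2+16\gamma J/m)\le\gamma\le2\zeta^2.$$

Given $b$, we have $\mu_s=\tanh(sa^2b-a\sum_{t\le s}\xi_t)$, where the $\xi_t$ are the noise variables of the group. By Kolmogorov's inequality,
$$\max_{s\le m}\Big|a\sum_{t\le s}\xi_t\Big|\le1/4$$
with probability at least $1-16\gamma\ge1/2$. On this event, every sampled point satisfies $|x_s|\le\gamma+1/4+1/k\le1/2$. The group then contributes at least $ma^2/4=\gamma/4$ to $\Lambda$.

The groups are independent, so $\Pr(\Lambda<\gamma J/16)\le e^{-J/8}\le\zeta$. Apply Lemma 5 to the class $\{\pi\}$. □

PROOF OF THEOREM 4. We match the law of $(N_i,S_i)$ rather than the law of the whole path, in the spirit of the mimicking theorem of Gyöngy (1986). Put
$$n=\lfloor K^{1/2}\rfloor,\qquad\gamma=\min(\zeta/2,1/36),\qquad\delta=(\gamma/n)^{1/2}.$$
Let $d_1=3\delta/2$, and let $d_t=\delta$ for $t\ge2$. Starting from $f_1=\phi$, define
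$$v_t(y)=f_t(|y|+d_t),\qquad f_{t+1}=\phi*v_t.$$

Convolution with $\phi$ preserves the property of being even and nonincreasing on $[0,\infty)$. By induction, all $f_t$ and $v_t$ are positive and have this property. Consequently,
$$v_t(y)=\min\{f_t(y-d_t),f_t(y+d_t)\}\le f_t(y).$$
A second induction shows that $f_t$ is bounded by the $N(0,t)$ density, and hence by $0.4\,t^{-1/2}$.

For $s=\pm1$, put
$$p_{1,s}(x)=\phi(x-s\delta),\qquad p_{t,s}(x)=f_t(x-s\delta/2)\ \ (t\ge2),\qquad q_{t,s}(x)=v_t(x+s\delta/2).$$
The formula for $v_t$ as a minimum shows that $q_{t,s}\le p_{t,s}$. Directly from the definitions,
$$q_{t,s}*\phi(\cdot-s\delta)=p_{t+1,s},\qquad q_{t,s}*\phi=p_{t+1,-s}.\tag{5.6}$$

Let $\theta_i=s_i\delta$, with independent uniform signs $s_i$. The policy $\pi_\theta$ samples the arms independently and in parallel, one observation at a time. After $t<n$ observations with sum $x$, arm $i$ continues with probability $q_{t,s_i}(x)/p_{t,s_i}(x)$. It stops at $t=n$. This uses at most $Kn\le T$ observations and at most $n\le B$ batches.

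By the first identity in (5.6), $p_{t,s}$ is the subdensity of the running sum on the event that the arm reaches time $t$. Likewise, $q_{t,s}$ is its subdensity on the event that the arm continues past time $t$. The probability of stopping before time $n$ is therefore
$$\sum_{t<n}\int(f_t-v_t)=\sum_{t<n}\int_{-d_t}^{d_t}f_t\le\sum_{t<n}1.2\,\delta t^{-1/2}\le2.4\,\gamma^{1/2}\le\frac12.$$
An arm that reaches time $n$ has $N_i\theta_i^2=\gamma$. Hence $\Pr(\Lambda<\gamma K/4)\le e^{-K/8}\le\zeta$.

Let $\bar p_t$ and $\bar q_t$ be the averages of $p_{t,s}$ and $q_{t,s}$ over $s=\pm1$. Under the mixture, $(N_i,S_i)$ has density $\bar p_t-\bar q_t$ on $\{N_i=t\}$ for $t<n$, and density $\bar p_n$ on $\{N_i=n\}$. Let $\bar\pi$ be the policy that continues each arm with probability $\bar q_t(x)/\bar p_t(x)$ and stops it at time $n$.

The second identity in (5.6) gives $\bar q_t*\phi=\bar p_{t+1}$. Suppose that we run $\bar\pi$ on an arm whose first observation has density $\bar p_1$ and whose later observations are $N(0,1)$. By induction on $t$, this produces exactly the mixture law of $(N_i,S_i)$. Under $P_{0,\bar\pi}$, the only change is that the first observation has density $\phi$.

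By data processing, independence of the arms and Lemma 6, the divergence between the two laws of $(N_i,S_i)_{i\le K}$ is at most
$$K\,\mathrm{KL}(\bar p_1\,\|\,\phi)\le K\delta^4\le4\gamma^2\le2\zeta^2.$$
Lemma 5 gives $\rho^{\mathrm{suf}}\ge\gamma K/4$. □
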